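\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Qone}{Q^{(1)}}
\begin{document}
\title{Quantum Capacity of Weak Pauli Noise with Memory: An Exact Entropy-Rate Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the quantum capacity of qubit Pauli channels with weak but correlated errors. Hashing achieves one minus the entropy rate of the errors, and we prove a matching converse for all codes. It holds when the noise is driven by an arbitrary hidden process, of unlimited memory, under which each nonidentity Pauli error has conditional probability at most $1/100$. It also holds at low noise for forgetful quantum memories, for local crosstalk on any number of qubits, and for the Macchiavello--Palma correlated depolarizing channel with any memory parameter below one. The proof writes the error law as an average of signed product measures and compares both channel outputs with a single memoryless channel. A small average error rate is not sufficient: degenerate codes beat hashing on Gilbert--Elliott channels with rare long bursts.
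\end{abstract}
\begin{IEEEkeywords}
Quantum capacity, channels with memory, Pauli channel, hashing bound, entropy rate, Gilbert--Elliott channel, degenerate codes.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{E}{rrors} on neighboring qubits, or on successive uses of a quantum link, are seldom independent. A basic model of this situation is a Pauli channel with memory, in which the Pauli errors form a random process. The model also describes general correlated noise after Pauli twirling \cite{Kam}. A classical additive-noise channel has capacity equal to the logarithm of the alphabet size minus the entropy rate of the noise \cite{VH}. The quantum counterpart of this expression is the hashing rate \cite{BDSW}. It is not always the capacity, because a degenerate code can correct errors without identifying them \cite{DSS}.

Hamada \cite{Hamada} proved in 2002 that the hashing rate is achievable when the errors form an irreducible Markov chain. Kretschmann and Werner \cite{KW} obtained a regularized capacity formula for forgetful channels. Plenio and Virmani \cite{PV} and D'Arrigo, Benenti, and Falci \cite{DBF} evaluated the capacity for correlated dephasing, where all errors commute and the channel is degradable. That argument does not apply to depolarizing errors. For the correlated depolarizing channel of Macchiavello and Palma \cite{MP}, the exact capacity was reported as unknown even when the correlation extends over only two uses \cite{MS}. See \cite{CGLM} for a survey.

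The memoryless low-noise problem was solved very recently. After the approximate result of \cite{LLS} and the partial converses of \cite{KF}, Bhalerao \emph{et al.} \cite{BLL} and Mao and Fang \cite{MF} proved that the quantum capacity is single-letter near the identity channel. In particular, hashing is optimal for the qubit depolarizing channel up to error probability $0.0444$ \cite{BLL}. Both proofs tensorize a quadratic comparison between the receiver and the environment.

These theorems concern products of channels, and their thresholds decrease with the input dimension $d$, as $1/(12d^2)$ in \cite{BLL} and $10^{-5}/d$ in \cite{MF}. If $n$ correlated qubits are treated as one input, the permitted noise is therefore exponentially small in $n$. A channel with memory requires $n\to\infty$ at a fixed noise level. To our knowledge, no matching converse has been available in this limit for the Markov, hidden Markov, or crosstalk models of depolarizing noise.

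We prove such a converse. We call an error law weak if it is an average of product measures, possibly signed, each of which is close to the noiseless law on every qubit. For every weak law on any number of qubits, the maximally mixed input maximizes the coherent information. Nothing is assumed about the range of the correlations. The main step is an entropy inequality that bounds the receiver's output by the output of one fixed memoryless channel, even though the receiver does not know which product measure is acting. The environment is compared with the same memoryless channel by the second-moment method of \cite{MF}.

We then verify the condition for the standard models of correlated noise. For errors controlled by a hidden classical process, we obtain the capacity without stationarity or ergodicity. Signed measures allow us to treat a memory that reacts to the errors, as well as faults that strike several qubits together. After a Clifford change of basis, they also cover Markov chains in which an error repeats with any fixed probability below one. Finally, we show that the formula fails for sufficiently long depolarizing bursts, however rare they are.

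Section~\ref{sec:model} defines the channels and states the results. The proofs occupy Section~\ref{sec:proof} and the Appendix, and Section~\ref{sec:conclusion} lists what remains open.

\emph{Notation:} Logarithms are to base two. We write $H$, $S$, and $D$ for Shannon entropy, von Neumann entropy, and relative entropy. The group $G=\{0,1,2,3\}\cong\mathbb F_2^2$ labels the Pauli matrices $P_0=I,P_1,P_2,P_3$, so that $P_aP_b$ is proportional to $P_{a+b}$. For $e\in G^n$, put $P_e=\bigotimes_iP_{e_i}$, $\supp e=\{i:e_i\ne0\}$, and $|e|=|\supp e|$. The adjoint of a map $\Lambda$ is $\Lambda^\dagger$. We use the operator monotonicity of the logarithm and the operator Jensen inequality $\Psi(\log Y)\le\log\Psi(Y)$, valid for $Y>0$ and unital completely positive $\Psi$.

\section{Problem Definition and Main Results}\label{sec:model}
\subsection{Channel Model and Hashing Rate}
\subsubsection{Pauli channels with memory}
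A probability distribution $q$ on $G^n$ defines the channel
\begin{equation}\label{eq:channel}
 \N_q(\rho)=\sum_{e\in G^n}q(e)P_e\rho P_e .
\end{equation}
A Pauli channel with memory is specified by a random process $(e_1,e_2,\ldots)$ with values in $G$. Its first $n$ uses act as $\N_{q_n}$, where $q_n$ is the law of $(e_1,\ldots,e_n)$. The terminals know this law. They do not observe the state of the memory, and they have no feedback or shared entanglement.

A complementary channel of $\N_q$ is
\begin{equation}\label{eq:complement}
 \Lambda_q(\rho)=\sum_{e,f}\sqrt{q(e)q(f)}\,\Tr(P_e\rho P_f)\,|e\rangle\langle f|,
\end{equation}
where $e$ and $f$ range over strings of positive probability. The maximal coherent information is
\begin{equation}\label{eq:Qone}
 \Qone(q)=\max_\rho\bigl[S(\N_q(\rho))-S(\Lambda_q(\rho))\bigr].
\end{equation}
The maximally mixed input gives the value $n-H(q)$.

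\subsubsection{Codes and quantum capacity}
A code of dimension $K$ consists of a joint state of a $K$-dimensional reference and the $n$ inputs, together with a decoding channel on the $n$ outputs. Its error is one minus the overlap of the decoded state with a fixed maximally entangled state of rank $K$. A rate $R$ is achievable if there are codes for $n=1,2,\ldots$ with vanishing error and $\liminf_n n^{-1}\log K_n\ge R$. The capacity $Q$ is the supremum of the achievable rates.

We use two standard coding bounds. First, data processing and the quantum Fano inequality \cite{BKN,Devetak} show that a code with error $\eps$ satisfies
\begin{equation}\label{eq:fano}
 (1-2\eps)\log K\le\Qone(q)+1.
\end{equation}
Second, for any $J\subseteq G^n$, a uniformly random stabilizer code with $k$ logical qubits has average error at most
\begin{equation}\label{eq:random}
 q(G^n\setminus J)+2^{k-n}|J|
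\end{equation}
when the decoder searches $J$ for the observed syndrome \cite{BDSW,Hamada}. The code is drawn without reference to $J$. Hence $J$ may depend on side information at the decoder, provided that $|J|$ is replaced by its largest value.

\subsubsection{The hashing rate}
The spectral sup-entropy rate of the errors is
\begin{equation}\label{eq:Hbar}
 \overline H=\inf\bigl\{h:\Pr\{q_n(e_1,\ldots,e_n)<2^{-nh}\}\to0\bigr\}.
\end{equation}
Taking $J=\{e:q_n(e)\ge2^{-nh}\}$ in \eqref{eq:random} gives
\begin{equation}\label{eq:hashing}
 Q\ge1-\overline H .
\end{equation}
For a stationary ergodic process, the Shannon--McMillan--Breiman theorem identifies $\overline H$ with the entropy rate $H_\infty=\lim_nH(q_n)/n$. The problem is to decide when \eqref{eq:hashing} is an equality.

\subsection{Weak Error Laws}\label{sub:weak}
\begin{definition}[Weak law]\label{def:weak}
A probability distribution $q$ on $G^n$ is \emph{$\eta$-weak} if there are jointly distributed real random variables $\theta_{i,a}\in[-\eta,\eta]$, for $1\le i\le n$ and $a\in G\setminus\{0\}$, such that
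\begin{equation}\label{eq:weak}
 q(e)=\E\prod_{i=1}^n\theta_{i,e_i},\qquad
 \theta_{i,0}:=1-\sum_{a\ne0}\theta_{i,a}.
\end{equation}
It is \emph{weak} if this holds with $\eta=1/100$.
\end{definition}

If the $\theta_{i,a}$ are nonnegative, they are error probabilities chosen by a hidden environment. Negative values have no such meaning, but they enlarge the class considerably. The joint law of the $\theta_{i,a}$ is unrestricted, and a product of weak laws is weak.

The definition has an equivalent form in terms of the correlation function
\begin{equation}\label{eq:corr}
 c_q(z)=\Pr\{e_i=z_i\text{ for all }i\in\supp z\},\qquad z\in G^n.
\end{equation}
The indicators of these $4^n$ events form a basis of the functions on $G^n$. Therefore \eqref{eq:weak} holds if and only if
\begin{equation}\label{eq:moments}
 c_q(z)=\E\prod_{i\in\supp z}\theta_{i,z_i}\qquad\text{for all }z\in G^n.
\end{equation}
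In particular, an $\eta$-weak law satisfies $c_q(z)\le\eta^{|z|}$.

\subsection{A Memoryless Comparison Channel}\label{sub:comparison}
Let $\Delta$ be the qubit depolarizing channel with $\Delta(P_a)=\frac9{10}P_a$ for $a\ne0$, and put $\Delta_n=\Delta^{\otimes n}$. The following lemma involves only this channel. It is a version of the second-moment comparison of Mao and Fang \cite[Lemmas~2.1 and~2.2]{MF}, and is closely related to \cite[Sec.~IV]{BLL}. The Appendix gives a full proof, since we need it for an arbitrary operator $X$ and with specific constants.

\begin{lemma}[Quadratic comparison]\label{lem:quadratic}
Let $X=\sum_sx(s)P_s$ be a positive definite operator on $n$ qubits. For every state $\rho$,
\begin{equation}\label{eq:quadratic}
\begin{split}
 2\Tr\rho\log X&\le n-S(\Delta_n(\rho))\\
 &\quad+\log\sum_{s\in G^n}(9/2)^{|s|}x(s)^2 .
\end{split}
\end{equation}
\end{lemma}

The channel $\Delta_n$ will stand between the two outputs of $\N_q$. We show that the environment learns no more about the input than the output of $\Delta_n$ reveals, and that the receiver learns at least as much.

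\subsection{Exact Capacity Formulas}\label{sub:results}
\begin{theorem}[Optimality of hashing for weak laws]\label{thm:main}
For every $n$ and every weak law $q$ on $G^n$,
\begin{equation}\label{eq:main}
 \Qone(q)=n-H(q).
\end{equation}
The channel $\N_q$, repeated independently, has quantum capacity $n-H(q)$. A stationary ergodic error process whose laws $q_n$ are weak has $Q=1-H_\infty$.
\end{theorem}

The first application places no restriction on the memory.

\begin{corollary}[Hidden classical environment]\label{cor:hidden}
Suppose that the errors are conditionally independent given a random object $\Theta$, and that $\Pr\{e_i=a\mid\Theta\}\le1/100$ for all $i$ and $a\ne0$. Then
\begin{equation}\label{eq:hidden}
 Q=1-\overline H .
\end{equation}
\end{corollary}

For example, a Gilbert--Elliott channel \cite{Gilbert,Elliott} may switch between depolarizing channels with error probabilities up to $3\%$, at arbitrary switching rates. Long-range and nonergodic fluctuations of the error probability are covered as well.

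Next, let the memory be a finite-dimensional quantum system that is affected by the errors. It is described by completely positive maps $\Phi_a$, $a\in G$, whose sum $\Phi$ preserves the trace. For a state $\omega$ fixed by $\Phi$, the error law is
\begin{equation}\label{eq:instrument}
 q_n(e)=\Tr\Phi_{e_n}\cdots\Phi_{e_1}(\omega).
\end{equation}
This includes all stationary hidden Markov processes with finitely many states. It is also the form taken by a channel with finite quantum memory when each use is twirled.

\begin{corollary}[Forgetful quantum memory]\label{cor:forgetful}
Suppose that $\|\Phi^L(Y)\|_1\le\frac12\|Y\|_1$ for all traceless Hermitian $Y$, and that $\Tr\Phi_a(\omega')\le1/(4000L)$ for all states $\omega'$ and all $a\ne0$. Then $Q=1-H_\infty$.
\end{corollary}

In the next result, the conditional probability of an error need not be small.

\begin{corollary}[Markov errors]\label{cor:markov}
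Fix $\mu\in[0,1)$. Choose an odd $L$ with $\mu^L\le1/7200$, and put $\eps=(24\cdot404^L)^{-2}$. Let the errors form a stationary Markov chain with marginal $v$ and transition probabilities satisfying
\begin{equation}\label{eq:markovcond}
 W(b\mid b)\le\mu,\qquad W(b\mid a)\le\eps\qquad(b\ne0,\ a\ne b).
\end{equation}
Then Hamada's lower bound is the capacity:
\begin{equation}\label{eq:markov}
 Q=1-\sum_{a\in G}v(a)H(W(\cdot\mid a)).
\end{equation}
\end{corollary}

The Macchiavello--Palma channel has $W(b\mid a)=(1-m)v(b)+m\mathbf 1\{a=b\}$. For each memory parameter $m<1$, take $\mu=(1+m)/2$. Then \eqref{eq:markov} holds whenever $v(b)\le\eps$ for all $b\ne0$.

The last application concerns spatial correlations, as in the sparse Pauli--Lindblad model \cite{BMKT}. No geometry is assumed.

\begin{corollary}[Crosstalk]\label{cor:crosstalk}
Consider a finite family of Pauli strings of weight at most $k$ on $n$ qubits, with each qubit in the support of at most $d$ of them. Apply the strings independently, each with probability at most $(1+200d)^{-k}$, and let $q$ be the law of the total error. Then $\N_q$ has quantum capacity $n-H(q)$.
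\end{corollary}

These hypotheses cannot be replaced by a bound on the average error rate.

\begin{proposition}[Long bursts]\label{prop:bursts}
Let a stationary two-state Markov chain with positive transition probabilities control the errors, which are independent given the chain. In the good state, the channel is depolarizing with error probability $p\in(0,3/4)$. In the bad state, the error is uniform on $G$. If the probability $\beta$ of remaining in the bad state exceeds $(1-4p/3)^2$, then $Q>1-H_\infty$.
\end{proposition}

Both $p$ and the stationary probability of the bad state may be arbitrarily small.

\section{Proof of the Main Result}\label{sec:proof}
We first bound the overlap between a weak law and its translates. With Lemma~\ref{lem:quadratic}, this controls the environment. We then prove the entropy inequality for the receiver and combine the two estimates. The corollaries and Proposition~\ref{prop:bursts} follow. Throughout, $\eta=1/100$.

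\subsection{Overlap and Environment Estimates}\label{sub:environment}
Fix a weak law $q$. Write $\Lambda=\Lambda_q$ and $\Sigma=\sum_eq(e)|e\rangle\langle e|$. The diagonal of $\Lambda(\rho)$ equals $q$ for every state $\rho$, so
\begin{equation}\label{eq:identity}
 S(\Lambda(\rho))=H(q)-D(\Lambda(\rho)\|\Sigma).
\end{equation}
This identity is also the starting point of \cite{KF,BLL,MF}.

For $s\in G^n$, define
\begin{equation}\label{eq:B}
 B(s)=\sum_e\sqrt{q(e)q(e+s)}.
\end{equation}
Let $A=\supp s$, and let $q_A$ be the marginal of $q$ on $G^A$. By \eqref{eq:moments}, $q_A(u)\le\eta^{|u|}$. Group the terms of \eqref{eq:B} by the restriction $u$ of $e$ to $A$, and apply Cauchy--Schwarz within each group. This gives
\begin{align}\label{eq:overlap}
 B(s)&\le\sum_{u\in G^A}\sqrt{q_A(u)q_A(u+s_A)}\nonumber\\
 &\le\sum_{u\in G^A}\eta^{(|u|+|u+s_A|)/2}\nonumber\\
 &=(2\sqrt\eta+2\eta)^{|s|}\le(2/9)^{|s|}.
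\end{align}
In the last line, the letters $u_i=0$ and $u_i=s_i$ each contribute $\sqrt\eta$, and the other two each contribute $\eta$.

\begin{lemma}[Environment bound]\label{lem:environment}
For every weak $q$ and every state $\rho$,
\begin{equation}\label{eq:environment}
 D(\Lambda(\rho)\|\Sigma)\le n-S(\Delta_n(\rho)).
\end{equation}
\end{lemma}
\begin{proof}
Let $T$ be a positive definite operator on the environment, and put $X=\Lambda^\dagger(T)>0$. The trace of $P_eP_sP_f$ vanishes unless $f=e+s$. Hence the Pauli coefficients of $X$ are
\begin{align}\label{eq:coefficients}
 x(s)&=2^{-n}\Tr T\Lambda(P_s)\nonumber\\
 &=\sum_e\zeta(e,s)\sqrt{q(e)q(e+s)}\,T_{e+s,e},
\end{align}
where $|\zeta(e,s)|=1$. By Cauchy--Schwarz,
\begin{equation}
 x(s)^2\le B(s)\sum_e\sqrt{q(e)q(e+s)}\,|T_{e+s,e}|^2 .
\end{equation}
Now use \eqref{eq:overlap} and $\sqrt{q(e)q(f)}\le[q(e)+q(f)]/2$ to obtain
\begin{align}\label{eq:parseval}
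 \sum_s(9/2)^{|s|}x(s)^2
 &\le\sum_{e,f}\sqrt{q(e)q(f)}\,|T_{f,e}|^2\nonumber\\
 &\le\Tr\Sigma T^2 .
\end{align}
Operator Jensen gives $\Lambda^\dagger(\log T)\le\log X$. Lemma~\ref{lem:quadratic} therefore yields
\begin{equation}\label{eq:variational}
 \Tr\Lambda(\rho)\log T^2-\log\Tr\Sigma T^2\le n-S(\Delta_n(\rho)).
\end{equation}

Consider a projective measurement $(\Pi_j)$ with outcome laws $(a_j)$ under $\Lambda(\rho)$ and $(b_j)$ under $\Sigma$. Choose $T^2=\sum_j(a_j+\delta)b_j^{-1}\Pi_j$ and let $\delta\downarrow0$. The left side of \eqref{eq:variational} tends to $D(a\|b)$.

The law $q^{\otimes m}$ is also weak, so the same bound applies to $\rho^{\otimes m}$. Thus every projective measurement of $\Lambda(\rho)^{\otimes m}$ against $\Sigma^{\otimes m}$ has classical relative entropy at most $m[n-S(\Delta_n(\rho))]$. By the Hiai--Petz theorem \cite{HP}, the largest such relative entropy, divided by $m$, converges to $D(\Lambda(\rho)\|\Sigma)$. This proves \eqref{eq:environment}.
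\end{proof}

\subsection{Receiver Comparison}\label{sub:receiver}
Each product channel in the mixture \eqref{eq:weak} is much less noisy than $\Delta_n$. This does not by itself bound the entropy of the mixture, since averaging over $\theta$ increases entropy. We instead test all components against the single state $\Delta_n(\rho)$.

\begin{lemma}[Receiver bound]\label{lem:receiver}
For every weak $q$ and every state $\rho$,
\begin{equation}\label{eq:receiver}
 S(\N_q(\rho))\le S(\Delta_n(\rho)).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Removing the negative weights:}
Let $\Gamma$ be the qubit depolarizing channel that applies each nonidentity Pauli matrix with probability $\eta$. Fix $\theta$ and a site $i$. Composing the map $Y\mapsto\sum_a\theta_{i,a}P_aYP_a$ with $\Gamma$ gives a Pauli map $\mathcal A_{\theta,i}$ with weights
\begin{equation}
 p_a=(1-4\eta)\theta_{i,a}+\eta\in[0,2\eta],\qquad a\ne0.
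\end{equation}
The remaining weight is at least $1-6\eta$, so $\mathcal A_{\theta,i}$ is a channel. Put $\rho_\theta=(\bigotimes_i\mathcal A_{\theta,i})(\rho)$. By \eqref{eq:weak},
\begin{equation}\label{eq:average}
 \bar\rho:=\E\rho_\theta=\Gamma^{\otimes n}(\N_q(\rho)).
\end{equation}

\emph{A square root of the remaining noise:}
Let $\{a,b,c\}=\{1,2,3\}$. The eigenvalue of $\mathcal A_{\theta,i}$ on $P_a$ is
$\lambda_a=1-2p_b-2p_c\in[0.92,1]$.
Expanding the product gives
$\lambda_b\lambda_c\ge(1-2p_a)(\lambda_a-2p_a)$, and hence
\begin{equation}\label{eq:triangle}
 \frac{\lambda_b\lambda_c}{\lambda_a}\ge0.96\left(1-\frac{0.04}{0.92}\right)>0.9 .
\end{equation}
Put $r_a=\sqrt{0.9/\lambda_a}\in(0,1)$. Inequality \eqref{eq:triangle} implies $r_br_c\le r_a$, so
\begin{equation}
 1+r_a-r_b-r_c\ge(1-r_b)(1-r_c)>0 .
\end{equation}
The unital Pauli map with eigenvalues $r_1,r_2,r_3$ has weights $(1+r_1+r_2+r_3)/4$ and $(1+r_a-r_b-r_c)/4$. They are all positive, so it is a channel.

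Let $\mathcal R_\theta$ be the tensor product of these channels over the sites. It is unital and self-adjoint, and it maps states to positive definite states. Since $r_a^2\lambda_a=0.9$,
\begin{equation}\label{eq:root}
 \mathcal R_\theta(\mathcal R_\theta(\rho_\theta))=\Delta_n(\rho)=:\xi
 \qquad\text{for every }\theta.
\end{equation}

\emph{A common test:}
We apply the Jensen step behind the entropy-gain inequality of Buscemi, Das, and Wilde \cite{BDW}. By \eqref{eq:root},
$\log\xi\ge\mathcal R_\theta(\log\mathcal R_\theta(\rho_\theta))$.
Self-adjointness then gives
\begin{equation}\label{eq:crossentropy}
 -\Tr\rho_\theta\log\xi\le S(\mathcal R_\theta(\rho_\theta))\le S(\xi),
\end{equation}
where the second inequality holds because a unital channel cannot decrease entropy. The left side is linear in $\rho_\theta$, and $\xi$ does not depend on $\theta$. Averaging, we find
\begin{equation}
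 S(\N_q(\rho))\le S(\bar\rho)\le-\Tr\bar\rho\log\xi\le S(\xi).
\end{equation}
The first inequality uses \eqref{eq:average}, and the second is $D(\bar\rho\|\xi)\ge0$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
By \eqref{eq:identity}, \eqref{eq:environment}, and \eqref{eq:receiver}, every input satisfies
\begin{align}
 &S(\N_q(\rho))-S(\Lambda(\rho))\nonumber\\
 &\quad=S(\N_q(\rho))+D(\Lambda(\rho)\|\Sigma)-H(q)\le n-H(q).
\end{align}
The maximally mixed input attains this value, which proves \eqref{eq:main}. Both capacity statements follow from \eqref{eq:fano} and \eqref{eq:random}, applied to the laws $q^{\otimes m}$ and $q_n$, respectively.
\end{proof}

\subsection{Capacity of the Memory Models}\label{sub:models}
\subsubsection{Proof of Corollary~\ref{cor:hidden}}
In view of \eqref{eq:hashing}, it suffices to prove $R\le1-h$ for every achievable $R$ and every $h\in(0,\overline H)$. If $\overline H=0$, the bound $R\le1$ follows from \eqref{eq:fano}.

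Let $A_n=\{e:q_n(e)<2^{-nh}\}$. By \eqref{eq:Hbar}, there are $\delta>0$ and a subsequence along which $q_n(A_n)\ge2\delta$. We work along this subsequence. Let $q_n^\Theta$ be the conditional error law, which is a product measure. The event
\begin{equation}
 \Omega_n=\{q_n^\Theta(A_n)\ge\delta\}
\end{equation}
has probability at least $\delta$. Let $q_n'$ be the error law conditioned on $\Omega_n$. It is weak, and $q_n'\le q_n/\delta$.

The error of a code is a linear function of the error law with nonnegative coefficients. Codes with vanishing error for $q_n$ therefore have vanishing error for $q_n'$. By \eqref{eq:fano} and \eqref{eq:main}, it remains to show that
\begin{equation}\label{eq:entropyclaim}
 \liminf_nH(q_n')/n\ge h .
\end{equation}

Suppose instead that $H(q_n')\le nh_1$ along a further subsequence, where $0\le h_1<h_2<h$. The set $J_n=\{e:q_n'(e)\ge2^{-nh_2}\}$ has at most $2^{nh_2}$ elements. Markov's inequality gives $q_n'(J_n)\ge2c$, where $c=(1-h_1/h_2)/2$. Hence the event
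\begin{equation}
 \Omega_n'=\Omega_n\cap\{q_n^\Theta(J_n)\ge c\}
\end{equation}
has probability at least $c\delta$.

Let $J_n^+$ be the Hamming neighborhood of $J_n$ of radius $n^{2/3}$, so that $|J_n^+|\le2^{nh_2+o(n)}$. By the blowing-up lemma \cite{Marton}, the measure of $J_n^+$ tends to one uniformly over product measures that give $J_n$ mass at least $c$. For large $n$, it follows that $q_n^\Theta(A_n\cap J_n^+)\ge\delta/2$ on $\Omega_n'$. Consequently,
\begin{equation}
 c\delta^2/2\le q_n(A_n\cap J_n^+)\le2^{-nh}|J_n^+|\longrightarrow0 .
\end{equation}
This contradiction proves \eqref{eq:entropyclaim}.

\subsubsection{A transfer-operator criterion}
The next lemma constructs the signed representation \eqref{eq:weak} for a law generated by a finite memory. Let $\ell$ be a linear functional on a finite-dimensional real normed space, with $|\ell(u)|\le\|u\|$. Define the cone
\begin{equation}
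 \mathcal C=\{u:\|u\|\le2\ell(u)\}.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $n=mL$, and let $q$ be a law on $G^n$. Suppose that there are linear maps $T_z$, $z\in G^L$, and a vector $v\in\mathcal C$ such that
\begin{equation}\label{eq:transfer}
 c_q(z^1,\ldots,z^m)=\ell(T_{z^m}\cdots T_{z^1}v)
\end{equation}
for all $z^1,\ldots,z^m\in G^L$. Suppose also that
\begin{align}
 &\ell\circ T_0=\ell,\qquad\|T_0u\|\le\tfrac32\ell(u)\quad(u\in\mathcal C),\label{eq:mixing}\\
 &\sum_{z\ne0}\eta^{-|z|}\|T_z\|\le\frac1{12}.\label{eq:small}
\end{align}
Then $q$ is weak.
\end{lemma}
\begin{proof}
Let $\tau=(\tau_{i,a})\in\{-1,1\}^{3n}$, and write $\tau_z=\prod_{i\in\supp z}\tau_{i,z_i}$ for $z\in G^n$. Distinct strings give distinct monomials, so the functions $\tau_z$ are orthonormal under the uniform law. Define
\begin{equation}\label{eq:weights}
 w(\tau)=2^{-3n}\sum_{z\in G^n}\eta^{-|z|}c_q(z)\tau_z .
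\end{equation}
Orthonormality gives $\sum_\tau w(\tau)\eta^{|z|}\tau_z=c_q(z)$. In particular, the weights sum to one. If they are nonnegative, then $\theta_{i,a}=\eta\tau_{i,a}$, with $\tau$ drawn from $w$, satisfies \eqref{eq:moments}.

By \eqref{eq:transfer}, the sum in \eqref{eq:weights} equals
\begin{equation}\label{eq:productform}
 \ell\bigl((T_0+F_m)\cdots(T_0+F_1)v\bigr),
\end{equation}
where each $F_j$ is a sum of the maps $\pm\eta^{-|z|}T_z$ over $z\ne0$. Thus $\|F_j\|\le1/12$. For $u\in\mathcal C$, the vector $u'=(T_0+F_j)u$ satisfies
\begin{equation}
 \ell(u')\ge\tfrac56\ell(u),\qquad\|u'\|\le\tfrac53\ell(u).
\end{equation}
Hence $u'\in\mathcal C$. By induction, \eqref{eq:productform} is nonnegative.
\end{proof}

An achievable rate requires good codes at all large blocklengths. For the converse, it is therefore enough to establish \eqref{eq:main} when $n$ is a multiple of $L$.

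\subsubsection{Proof of Corollary~\ref{cor:forgetful}}
Use the Hermitian operators on the memory, with the trace norm, $\ell=\Tr$, and $v=\omega$. Put $\Psi_0=\Phi$ and $\Psi_a=\Phi_a$ for $a\ne0$. Then \eqref{eq:transfer} holds with $T_z=\Psi_{z_L}\cdots\Psi_{z_1}$.

For $u\in\mathcal C$, write $u=u_+-u_-$ with orthogonal positive parts. Removing a suitable multiple of $u_+$ expresses $u$ as a positive operator of trace $\Tr u$ plus a traceless operator of norm $\|u\|_1-\Tr u$. Hence
\begin{equation}
 \|\Phi^L(u)\|_1\le\tfrac12(\|u\|_1+\Tr u)\le\tfrac32\Tr u,
\end{equation}
which proves \eqref{eq:mixing}. Positivity gives $\|\Phi\|\le1$ and $\|\Phi_a\|\le1/(4000L)$ for $a\ne0$. Therefore
\begin{equation}
 \sum_{z\ne0}\eta^{-|z|}\|T_z\|\le\left(1+\frac3{40L}\right)^L-1<\frac1{12}.
\end{equation}
Lemma~\ref{lem:transfer} shows that $q_n$ is weak when $L$ divides $n$. The process is stationary, and it is mixing because $\Phi^j(Y)\to(\Tr Y)\omega$. It is thus ergodic, and \eqref{eq:fano}, \eqref{eq:hashing}, and \eqref{eq:main} give the result.

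\subsubsection{Proof of Corollary~\ref{cor:markov}}
A run of equal errors can have large conditional probability, so the law $q_n$ need not be weak. We change basis so that a run covering a whole block acts on only one of its qubits.

Since $L$ is odd, $P_1^{\otimes L}$ and $P_3^{\otimes L}$ anticommute. Some Clifford unitary therefore maps them, up to signs, to $P_1$ and $P_3$ on the first qubit. It induces a linear bijection $\varphi$ of $G^L$ with
\begin{equation}\label{eq:clifford}
 \varphi(b,\ldots,b)=(b,0,\ldots,0),\qquad b\in G.
\end{equation}
For $n=mL$, let $\tilde q_n$ be the law obtained by applying $\varphi$ to every block. The channels $\N_{q_n}$ and $\N_{\tilde q_n}$ differ by input and output unitaries. They have the same maximal coherent information, and $H(q_n)=H(\tilde q_n)$. We show that $\tilde q_n$ is weak.

On $\mathbb R^G$, put $\ell(u)=\sum_au(a)$ and
\begin{equation}\label{eq:weightednorm}
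 \|u\|=|u(0)|+\eps^{-1/2}\sum_{a\ne0}|u(a)|.
\end{equation}
For $x\in G^L$, let $M_xu$ be the unit vector at $x_L$ multiplied by
\begin{equation}
 \sum_au(a)W(x_1\mid a)\prod_{i=2}^LW(x_i\mid x_{i-1}).
\end{equation}
Let $T_z$ be the sum of $M_x$ over all $x$ such that $\varphi(x)$ agrees with $z$ on $\supp z$. Then \eqref{eq:transfer} holds for $\tilde q_n$, with $v$ the stationary law.

The norm of $M_x$ is the maximum over $a$ of the probability of the path $(a,x_1,\ldots,x_L)$, multiplied by the ratio of the weights of $x_L$ and $a$ in \eqref{eq:weightednorm}. For $x\ne0$, there are four cases.
\begin{itemize}
\item If $a=0$, the path enters a nonzero letter from a different letter. The contribution is at most $\eps\cdot\eps^{-1/2}$.
\item If $a\ne0$ and $x_L=0$, the weight ratio is $\sqrt\eps$.
\item If $a\ne0$, $x_L\ne0$, and the path is not constant, its last change has probability at most $\eps$.
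\item If $a\ne0$ and $x=(a,\ldots,a)$, the contribution is at most $\mu^L$.
\end{itemize}
Thus $\|M_x\|\le\mu^L+\sqrt\eps$ for the three nonzero constant words, and $\|M_x\|\le\sqrt\eps$ for every other $x\ne0$. By \eqref{eq:clifford}, the constant words have $|\varphi(x)|=1$. It follows that
\begin{align}\label{eq:markovsmall}
 \sum_{z\ne0}\eta^{-|z|}\|T_z\|
 &\le\sum_{x\ne0}\bigl(101^{|\varphi(x)|}-1\bigr)\|M_x\|\nonumber\\
 &\le300\mu^L+404^L\sqrt\eps\le\frac1{12}.
\end{align}
In particular, $\sum_{x\ne0}\|M_x\|\le1/12$.

The map $T_0=\sum_xM_x$ preserves $\ell$. The vector $M_0u$ is supported at $0$, so its norm is
\begin{equation}
 |\ell(M_0u)|\le|\ell(u)|+\|u\|/12 .
\end{equation}
For $u\in\mathcal C$, we obtain $\|T_0u\|\le\ell(u)+\|u\|/6\le\frac43\ell(u)$. This proves \eqref{eq:mixing}.

Finally, $L(1-\mu)\ge1-\mu^L\ge1/2$, which gives $3\sqrt\eps\le1-\mu$. Stationarity and \eqref{eq:markovcond} give $v(b)\le\eps/(1-\mu)$ for $b\ne0$. Hence $\|v\|\le1+3\sqrt\eps/(1-\mu)\le2$, and $v\in\mathcal C$. Lemma~\ref{lem:transfer} now applies. Every letter moves to $0$ with positive probability, so the chain is ergodic, and its entropy rate is the sum in \eqref{eq:markov}.

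\subsubsection{Proof of Corollary~\ref{cor:crosstalk}}
Put $\eta'=\eta/(2d)=1/(200d)$. Consider one string $t$, applied with probability $p$. Draw signs $(\tau_i)_{i\in\supp t}$ with probabilities
\begin{equation}
 2^{-|t|}\Biggl(1+p\sum_{\varnothing\ne A\subseteq\supp t}(\eta')^{-|A|}\prod_{i\in A}\tau_i\Biggr).
\end{equation}
These are nonnegative because $p(1+1/\eta')^k\le1$. Set $\theta_{i,t_i}=\eta'\tau_i$ for $i\in\supp t$, and set every other $\theta_{i,a}$ with $a\ne0$ to zero. Each nonempty product of the variables $\theta_{i,t_i}$ has mean $p$. By \eqref{eq:moments}, this represents the law of the single fault.

Draw these representations independently for all strings. The total error law is an average of product measures, whose factor at each site is a convolution of at most $d$ signed measures of total mass one. Each lies within $\ell_1$ distance $2\eta'$ of the point mass at $0$. Their convolution therefore lies within distance $(1+2\eta')^d-1\le2\eta$ of that point mass. The difference has total mass zero, so each of its entries is at most $\eta$ in absolute value. Thus $q$ is weak.

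\subsection{Failure of Hashing for Long Bursts}\label{sub:bursts}
We prove Proposition~\ref{prop:bursts} by concatenation, as in \cite{DSS}. The inner code has a single long parity check, a choice used for memoryless noise in \cite{KF}. Put $\gamma=1-4p/3$, and let $\nu>0$ be the stationary probability of the bad state.

Divide the qubits into blocks of length $w$. In each block, encode $w-1$ qubits with the stabilizer $P_3^{\otimes w}$. Let $x_j$ be the error in block $j$ modulo this stabilizer, and let $y_j\in\{0,1\}$ be its syndrome. After a fixed correction depending on $y_j$, the class $x_j$ corresponds bijectively to the pair consisting of $y_j$ and a logical Pauli error.

The processes $(x_j)$ and $(y_j)$ are stationary and ergodic. Denote their entropy rates per block by $h_x$ and $h_y$. Fix $\delta>0$. By the Shannon--McMillan--Breiman theorem, the logical error on $m$ blocks lies, with probability tending to one, in a set of size at most $2^{m(h_x-h_y+\delta)}$ determined by the syndromes. Applying \eqref{eq:random} to the logical qubits gives
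\begin{equation}\label{eq:concat}
 Q\ge\frac{w-1-h_x+h_y}{w}.
\end{equation}

We bound both entropy rates by conditioning on the hidden chain, which makes the blocks independent. A block is entirely bad with probability $\nu\beta^{w-1}$. Its error is then uniform, and one bit remains uncertain after $x_j$ is revealed. Hence
\begin{equation}
 wH_\infty-h_x\ge\nu\beta^{w-1}.
\end{equation}
The conditional mean of $(-1)^{y_j}$ is $\gamma^w$ for an entirely good block and zero otherwise. A binary variable whose $\pm1$ mean is $b$ has entropy at least $1-b^2$. Therefore $h_y\ge1-\gamma^{2w}$. Substitution in \eqref{eq:concat} yields
\begin{equation}
 Q-(1-H_\infty)\ge\frac{\nu\beta^{w-1}-\gamma^{2w}}{w}.
\end{equation}
Since $\beta>\gamma^2$, the right side is positive for large $w$.

\section{Conclusion}\label{sec:conclusion}
For weak Pauli noise, the quantum capacity is one minus the entropy rate of the errors, and random stabilizer codes achieve it. The converse applies to all codes, with a threshold that does not depend on the number of correlated qubits. It covers an arbitrary hidden classical environment and, at sufficiently low noise, forgetful quantum memories, persistent Markov errors, and local crosstalk.

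The constants are not optimal. For independent depolarizing errors, our range of $3\%$ is smaller than that of \cite{BLL}, and the threshold in Corollary~\ref{cor:markov} is very small when $\mu$ is close to one. We also do not settle every Markov model at low noise. Corollary~\ref{cor:markov} treats long bursts that repeat one Pauli error, while Proposition~\ref{prop:bursts} treats fully depolarizing bursts that are long compared with the inverse background error rate. It remains open whether hashing is optimal for fully depolarizing bursts of a fixed mean length when both the bursts and the background errors become rare. Correlated noise without Pauli symmetry is also beyond the present argument.

\appendices

\section{Proof of Lemma \ref{lem:quadratic}}\label{app:quadratic}
We follow the method of \cite[Sec.~2.3]{MF}. Put $\gamma=9/10$ and $\kappa=9/2$. Let $V$ be a Stinespring isometry of $\Delta$, so that $V^\dagger(Y\otimes I)V=\Delta(Y)$.

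First consider one qubit and a real coefficient vector $x=(c,t_1,t_2,t_3)$. Write $t\cdot P=\sum_at_aP_a$ and $r^2=\sum_at_a^2$. For $a\in\{1,2,3\}$, define
\begin{equation}
 E_{a,\pm}=\frac{I\pm P_a}6,\qquad g_{a,\pm}(x)=c\pm3t_a .
\end{equation}
Use $j$ to index these six pairs. Then $\sum_jE_j=I$, $\sum_jg_j(x)E_j=cI+t\cdot P$, and
\begin{equation}\label{eq:A}
 A(x):=\sum_jg_j(x)^2E_j=(c^2+3r^2)I+2c\,t\cdot P .
\end{equation}
Also define
\begin{equation}\label{eq:U}
 U(x)=(c^2+\kappa r^2)I+\frac{2c}\gamma\,t\cdot P .
\end{equation}
Since $\kappa\ge3\gamma^{-2}$, the identity
\begin{equation}
 U(x)=\sum_{a,\pm}\Bigl(c\pm\frac{3t_a}\gamma\Bigr)^2E_{a,\pm}
 +\sum_at_a^2\,(\kappa-3\gamma^{-2})I
\end{equation}
has the form $U(x)=\sum_kf_k(x)^2R_k$, with real linear functionals $f_k$ and positive semidefinite matrices $R_k$.

We claim that
\begin{equation}\label{eq:onesite}
 VA(x)V^\dagger\le U(x)\otimes I .
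\end{equation}
For $r=0$, this follows from $VV^\dagger\le I$. Otherwise, put $Z=t\cdot P/r$, $m=c^2+\kappa r^2$, and $b=2cr$. Then $Z^2=I$ and $|b|/\gamma<m$, so $U(x)>0$ and
\begin{equation}
 \Delta(U(x)^{-1})=\frac{mI-bZ}{m^2-b^2\gamma^{-2}} .
\end{equation}
This matrix commutes with $A(x)=[m-(\kappa-3)r^2]I+bZ$. Inequality \eqref{eq:onesite} is therefore equivalent to $A(x)\Delta(U(x)^{-1})\le I$, which rearranges to
\begin{equation}\label{eq:scalar}
 4c^2(\gamma^{-2}-1)I\le(\kappa-3)(mI-bZ).
\end{equation}
Completing the square gives $m-|b|\ge c^2(1-1/\kappa)$. Thus \eqref{eq:scalar} follows from
\begin{equation}
 4(\gamma^{-2}-1)=\frac{76}{81}\le\frac76=(\kappa-3)\Bigl(1-\frac1\kappa\Bigr).
\end{equation}

Now let $x\in\mathbb R^{G^n}$ be the coefficient array of $X$. For multi-indices $j$ and $k$, let $g_j,E_j,f_k,R_k$ denote the corresponding tensor products. Put
\begin{equation}
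 A_n=\sum_jg_j(x)^2E_j,\qquad U_n=\sum_kf_k(x)^2R_k .
\end{equation}
Since $\sum_jE_j=I$ and $\sum_jg_j(x)E_j=X$,
\begin{equation}\label{eq:secondmoment}
 A_n-X^2=\sum_j(g_j(x)I-X)E_j(g_j(x)I-X)\ge0 .
\end{equation}
The one-qubit quadratic form $\frac12\Tr U(x)=c^2+\kappa r^2$ is diagonal. Its tensor power gives
\begin{equation}\label{eq:traceU}
 2^{-n}\Tr U_n=\sum_s\kappa^{|s|}x(s)^2 .
\end{equation}

Write $V_n=V^{\otimes n}$. Starting from $V_nA_nV_n^\dagger$, replace the family $(g_j,VE_jV^\dagger)$ by $(f_k,R_k\otimes I)$ at one site after another. At each step, fix the indices at all other sites and apply their functionals to $x$. This leaves a vector $x'\in\mathbb R^4$ at the chosen site. The change in the corresponding term is
\begin{equation}
 U(x')\otimes I-VA(x')V^\dagger,
\end{equation}
tensored with positive semidefinite matrices at the other sites. It is positive semidefinite by \eqref{eq:onesite}. After $n$ steps, \eqref{eq:secondmoment} gives
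\begin{equation}\label{eq:allsites}
 V_nX^2V_n^\dagger\le V_nA_nV_n^\dagger\le U_n\otimes I .
\end{equation}

Let $Y=U_n+\delta I$ with $\delta>0$. By \eqref{eq:allsites}, the operator $(Y^{-1/2}\otimes I)V_nX$ is a contraction. Hence $\Delta_n(Y^{-1})\le X^{-2}$. Operator Jensen and monotonicity of the logarithm yield
\begin{equation}
 2\log X\le-\log\Delta_n(Y^{-1})\le\Delta_n(\log Y).
\end{equation}
Take the expectation in $\rho$, and use $D(\Delta_n(\rho)\|Y/\Tr Y)\ge0$:
\begin{align}
 2\Tr\rho\log X&\le\Tr\Delta_n(\rho)\log Y\nonumber\\
 &\le n-S(\Delta_n(\rho))+\log(2^{-n}\Tr Y).
\end{align}
Letting $\delta\downarrow0$ and inserting \eqref{eq:traceU} proves \eqref{eq:quadratic}.

\end{document}
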